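\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}

\begin{document}

\title{Unitarity bounds on the $a_0(980)$ and $f_0(980)$ in the processes $D_s^+\to K\bar K\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The enhancement at the $K^+K^-$ threshold in $D_s^+\to K^+K^-\pi^+$ has been attributed to the $f_0(980)$ alone. We derive inequalities that bound its isoscalar part, its isovector part and their interference in terms of measurable rates. They contain no resonance parameter or lineshape, and hold to all orders in the kaon mass difference, which drives the $a_0(980)$--$f_0(980)$ mixing. Together with the {\it BABAR} partial waves, they imply that any purely isoscalar mechanism must put at least $(15\pm1)\%$ of all $D_s^+\to K_S^0K_S^0\pi^+$ decays at $1030<M_{K\bar K}<1082$~MeV, where BESIII finds almost none. If this fraction is at most $2.5\%$, three times our estimate from the BESIII fit, the isoscalar term gives at most $57\%$ of the $K^+K^-$ $S$-wave rate in that region, the isovector term at least $7\%$, and their constructive interference at least $37\%$. A sum rule including the threshold splitting then requires an $a_0(980)^+$ signal in $D_s^+\to K_S^0K^+\pi^0$ of about the observed size.
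\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

The BESIII Collaboration has now analyzed all three charge modes of the decay $D_s^+\to K\bar K\pi$. For $D_s^+\to K^+K^-\pi^+$ it found a total branching fraction of $(5.47\pm0.08\pm0.13)\%$ and a strong $S$-wave enhancement at the $K^+K^-$ threshold~\cite{BES1}, seen earlier by {\it BABAR}~\cite{BABAR}. This structure is an unresolved mixture $S(980)$ of the $a_0(980)$ and $f_0(980)$, with
\begin{equation}
\mathcal{B}[S(980)\pi^+\to K^+K^-\pi^+]=(1.05\pm0.07)\%.
\label{eq:S980}
\end{equation}
Here and below, a single uncertainty is the quadratic sum of the published ones.

On the theoretical side, Dias {\it et al.} described the enhancement within the chiral unitary approach using the external $W^+$ emission, which produces only isospin $I=0$~\cite{Dias}. Wang {\it et al.} added the internal emission and found that its $I=1$ component cancels~\cite{Wang}. From a good fit to the $K^+K^-$ spectrum, they concluded that the $f_0(980)$ dominates and that the $a_0(980)$ contribution is very small. Ref.~\cite{Xiao} also found only the $f_0(980)$.

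Later measurements call this picture into question. In $D_s^+\to K_S^0K_S^0\pi^+$, a mode suggested as a check in Ref.~\cite{AS}, BESIII sees almost no signal below $1.1$~GeV~\cite{BES2}. In $D_s^+\to K_S^0K^+\pi^0$ it measures~\cite{BES3}
\begin{equation}
\mathcal{B}[a_0(980)^+\pi^0\to K_S^0K^+\pi^0]=(1.12\pm0.37)\times10^{-3},
\label{eq:a0plus}
\end{equation}
which is nonzero, but only a tenth of Eq.~(\ref{eq:S980}). BESIII proposed that the two resonances interfere destructively for neutral kaons and constructively for charged kaons~\cite{BES2}, without quantifying the effect. The theoretical studies of these modes have concentrated on the structure near $1.7$~GeV~\cite{Dai,Zhu,Peng}.

There is an obstacle to making this proposal quantitative. The $K^+K^-$ and $K^0\bar K^0$ thresholds are $8$~MeV apart and both resonances lie next to them, so that isospin breaking is strongly enhanced~\cite{ADS,AS}. A difference between charged and neutral kaons could therefore arise in the final state interaction. For heavy meson pairs, the charged-to-neutral ratio from a source of definite isospin is known to be governed by the scattering in the opposite isospin channel~\cite{Dub}. Li and Voloshin obtained it in $S$-wave to all orders in the mass difference, also for mixed sources~\cite{LV}, and similar amplitudes were used for the $X(3872)$~\cite{BL}. Those formulas need the scattering parameters as input, and for the $a_0(980)$ and $f_0(980)$ these are poorly known.

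In this work we eliminate the scattering parameters by means of unitarity. We obtain an optimal bound on the neutral-to-charged ratio, two-sided bounds on each isospin component and on their interference, and a triangle inequality for the three charge modes. To our knowledge these bounds are new. They apply to the models of Refs.~\cite{Dias,Wang} and to any unitary extension of them with an isospin-symmetric kernel.

We derive the bounds in Sec.~\ref{sec:form}, confront them with the data in Sec.~\ref{sec:res}, and conclude in Sec.~\ref{sec:conc}.

\section{FORMALISM}
\label{sec:form}

We set up the amplitudes in Subsect.~\ref{sec:amp} and find the constraint from unitarity in Subsect.~\ref{sec:disk}. The bounds follow in Subsects.~\ref{sec:bounds} and \ref{sec:tri}.

\subsection{The amplitudes of $D_s^+\to K\bar K\pi$ in $S$-wave}
\label{sec:amp}

We label the final states $K^+K^-\pi^+$, $K^0\bar K^0\pi^+$ and $K^+\bar K^0\pi^0$ by $j=c,n,x$. Let $M$ be the $K\bar K$ invariant mass, taken above all three thresholds, $k_j$ the kaon momentum in the $K\bar K$ rest frame, and $A_j$ the $S$-wave amplitude.

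The transition $c\to su\bar d$ has $\Delta I=1$ and the $D_s^+$ is an isoscalar, so the final state has $I=I_3=1$. There are two such states,
\begin{equation}
(K\bar K)_{0}\,\pi^+,\qquad
\frac{(K\bar K)_1^0\,\pi^+-(K\bar K)_1^+\,\pi^0}{\sqrt2},
\end{equation}
where the subscript is the isospin of the pair. Hence there are two independent sources $P_0$ and $P_1$. With a suitable sign convention for $A_x$, they feed the three channels with the weights
\begin{equation}
P_0+P_1,\qquad P_0-P_1,\qquad \sqrt2\,P_1 .
\label{eq:sources}
\end{equation}

The quark diagrams of Ref.~\cite{Wang} are an example. Give the external emission the weight $C$, and the internal emissions with hadronized $u\bar s$ and $s\bar d$ pairs the weights $w_1$ and $w_2$. The $K\bar K\pi$ terms are then
\begin{align}
H={}&(C+w_2)K^+K^-\pi^++(C+w_1)K^0\bar K^0\pi^+\nonumber\\
&-\frac{w_2-w_1}{\sqrt2}K^+\bar K^0\pi^0 .
\end{align}
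The cancellation found in Ref.~\cite{Wang} follows from the choice $w_1=w_2$, which isospin does not require. The difference of the two weights is what produces the $a_0(980)$ in the study of $D_s^+\to\pi^+\pi^0\eta$ in Ref.~\cite{Molina}. We leave $P_0$ and $P_1$ as arbitrary complex functions of $M$.

After the final state interaction is summed, with any number of other channels, the amplitudes satisfy (see Appendix~\ref{app:A})
\begin{align}
(\gamma_0+g_c)A_c+(\gamma_0+g_n)A_n&=2P_0,\label{eq:I0}\\
(\gamma_1+g_c)A_c-(\gamma_1+g_n)A_n&=2P_1,\label{eq:I1}\\
(\gamma_1+g_x)A_x&=\sqrt2\,P_1.\label{eq:Ix}
\end{align}
Here $g_j=8\pi MG_j$ is the kaon loop function with physical masses, and ${\rm Im}\,g_j=-\kappa_j$. Without the Coulomb force $\kappa_j=k_j$. With it, $\kappa_c=C_\eta^2k_c$, where $C_\eta^2$ is the Gamow factor. The functions $\gamma_I(M)$ contain all the strong dynamics, including both resonances. We use only their unitarity property,
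\begin{equation}
{\rm Im}\,\gamma_0\le0,\qquad {\rm Im}\,\gamma_1\le0 .
\label{eq:unit}
\end{equation}

These equations keep the kaon mass difference to all orders. Any real isospin-breaking term in the interaction can be absorbed in ${\rm Re}\,g_j$. We neglect isospin breaking in the absorptive part of the interaction and in the weights of Eq.~(\ref{eq:sources}). Such effects, for example $\pi^0$--$\eta$ mixing, are not enhanced at the threshold and are expected at the percent level.

It is convenient to define
\begin{equation}
\psi_j=\left[\frac{p_\pi\kappa_j}{(2\pi)^3\,4m_{D_s}^2\Gamma_{D_s}}\right]^{1/2}A_j,
\qquad \frac{d\mathcal{B}_j}{dM}=|\psi_j|^2,
\end{equation}
where $p_\pi$ is the pion momentum in the $D_s^+$ rest frame, taken equal in the three modes.

\subsection{The region allowed by unitarity}
\label{sec:disk}

The strong interaction will enter only through
\begin{equation}
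\omega_I=\sqrt{\frac{\kappa_n}{\kappa_c}}\;\frac{\gamma_I+g_c}{\gamma_I+g_n},\qquad I=0,1 .
\label{eq:omega}
\end{equation}
With $\Delta={\rm Re}(g_c-g_n)$, we define
\begin{equation}
\delta=\frac{\sqrt{\Delta^2+(\kappa_c-\kappa_n)^2}}{2\sqrt{\kappa_c\kappa_n}},\qquad
\lambda=\sqrt{1+\delta^2}+\delta .
\label{eq:delta}
\end{equation}

Put $z=\gamma_I+g_n$. Equation~(\ref{eq:unit}) says that ${\rm Im}\,z\le-\kappa_n$. Since
\begin{equation}
\left|\frac1z-\frac{i}{2\kappa_n}\right|^2-\frac1{4\kappa_n^2}
=\frac{\kappa_n+{\rm Im}\,z}{\kappa_n|z|^2},
\end{equation}
the variable $1/z$ fills the usual Argand disk, with center $i/2\kappa_n$ and radius $1/2\kappa_n$. The point $1/z=0$ corresponds to a vanishing interaction. Now
\begin{equation}
\omega_I=\sqrt{\frac{\kappa_n}{\kappa_c}}\left[1+\frac{\Delta-i(\kappa_c-\kappa_n)}{z}\right]
\end{equation}
is linear in $1/z$. Its allowed values are therefore exactly the disk
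\begin{equation}
|\omega_I-\omega_*|\le\delta,\qquad
\omega_*=\frac{\kappa_c+\kappa_n+i\Delta}{2\sqrt{\kappa_c\kappa_n}} .
\label{eq:disk}
\end{equation}
Because $|\omega_*|^2=1+\delta^2$, every point $\omega$ of this disk obeys
\begin{equation}
\lambda^{-1}\le|\omega|\le\lambda .
\label{eq:mod}
\end{equation}
The two limits are reached at points with the same phase as $\omega_*$.

We also need the combinations $\omega_\pm=(\omega_0\pm\omega_1)/2$. The disk is convex, so it contains $\omega_+$. The parallelogram law gives $|\omega_+-\omega_*|^2+|\omega_-|^2\le\delta^2$, and hence
\begin{align}
|\omega_-|^2&\le\delta^2-(|\omega_+|-|\omega_*|)^2\nonumber\\
&=\delta^2|\omega_+|^2-(|\omega_*||\omega_+|-1)^2 .
\end{align}
Thus we have
\begin{equation}
|\omega_+|\ge\lambda^{-1},\qquad |\omega_-|\le\delta\,|\omega_+| .
\label{eq:pm}
\end{equation}
In particular $\omega_+\neq0$, so Eqs.~(\ref{eq:I0}) and (\ref{eq:I1}) have a unique solution.

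\subsection{Bounds on the isoscalar and isovector contributions}
\label{sec:bounds}

Consider first a source of definite isospin. For $P_1=0$, Eq.~(\ref{eq:I1}) gives $\psi_n=\omega_1\psi_c$. For $P_0=0$, Eq.~(\ref{eq:I0}) gives $\psi_n=-\omega_0\psi_c$. In both cases Eq.~(\ref{eq:mod}) yields
\begin{equation}
\lambda^{-2}\le\frac{d\mathcal{B}_n/dM}{d\mathcal{B}_c/dM}\le\lambda^2 ,
\label{eq:pure}
\end{equation}
and neither limit can be improved. If only the threshold splitting is kept, $g_j=-ik_j$, the ratio lies between $k_n/k_c$ and $k_c/k_n$. In that case no amount of $a_0(980)$--$f_0(980)$ mixing can suppress the neutral kaons by more than their phase space does, wherever the poles lie.

For a general source we write $\psi_c=u_0+u_1$, where $u_I$ is the term proportional to $P_I$. In the isospin limit $u_0$ and $u_1$ are the complete $I=0$ and $I=1$ waves, containing the $f_0(980)$ and the $a_0(980)$ together with their backgrounds. The claim of Refs.~\cite{Dias,Wang} is $u_1=0$. By linearity,
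\begin{equation}
\psi_n=\omega_1u_0-\omega_0u_1 .
\end{equation}
Combining this with $\psi_c=u_0+u_1$, we find
\begin{align}
\psi_c&=\frac{\psi_n}{\omega_1}+\Big(1+\frac{\omega_0}{\omega_1}\Big)u_1\nonumber\\
&=-\frac{\psi_n}{\omega_0}+\Big(1+\frac{\omega_1}{\omega_0}\Big)u_0,\label{eq:id1}\\
u_0-u_1&=\frac{\omega_-\psi_c+\psi_n}{\omega_+}.
\end{align}
Equations~(\ref{eq:mod}) and (\ref{eq:pm}) then give, at each $M$,
\begin{align}
|\psi_c|&\le\lambda|\psi_n|+(1+\lambda^2)|u_I|,\quad I=0,1,\label{eq:p1}\\
|u_0-u_1|&\le\delta|\psi_c|+\lambda|\psi_n| .\label{eq:p2}
\end{align}
Equation~(\ref{eq:p1}) is optimal. It becomes an equality when $\omega_I$ and $\omega_{1-I}$ are the points of the disk nearest to and farthest from the origin, and the two terms in Eq.~(\ref{eq:id1}) are in phase.

Now take a mass window $W$, and let $\delta$ and $\lambda$ denote their maxima in it. With $\|u\|^2=\int_W|u|^2dM$ and $\mathcal{B}_j=\|\psi_j\|^2$, we define
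\begin{align}
&F_I=\frac{\|u_I\|^2}{\mathcal{B}_c},\qquad F_{\rm int}=1-F_0-F_1,\\
&r=\sqrt{\mathcal{B}_n/\mathcal{B}_c},\qquad \epsilon=\delta+\lambda r .
\end{align}
By the Minkowski inequality, Eqs.~(\ref{eq:p1}) and (\ref{eq:p2}) also hold for the norms. The first gives a lower bound on $F_I$. The second gives $\|u_0-u_1\|\le\epsilon\|\psi_c\|$, which we insert in
\begin{equation}
u_{0,1}=\frac{\psi_c\pm(u_0-u_1)}{2},\quad
F_{\rm int}=\frac12-\frac{\|u_0-u_1\|^2}{2\mathcal{B}_c}.
\end{equation}
For $\lambda r\le1$ we arrive at the main result,
\begin{align}
\left(\frac{1-\lambda r}{1+\lambda^2}\right)^2&\le F_0,\,F_1\le\frac{(1+\epsilon)^2}{4},\label{eq:main1}\\
\frac{1-\epsilon^2}{2}&\le F_{\rm int}\le\frac12 .\label{eq:main2}
\end{align}

An average relative phase can be defined by $\cos\varphi=F_{\rm int}/(2\sqrt{F_0F_1})$. For $\epsilon\le1$, the inequality $2\sqrt{F_0F_1}\le1-F_{\rm int}$ gives $\cos\varphi\ge(1-\epsilon^2)/(1+\epsilon^2)$, that is,
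\begin{equation}
|\varphi|\le2\arctan\epsilon .
\label{eq:phase}
\end{equation}

\subsection{The relation to $D_s^+\to K^+\bar K^0\pi^0$}
\label{sec:tri}

Eliminating $P_1$ between Eqs.~(\ref{eq:I1}) and (\ref{eq:Ix}), we obtain the sum rule
\begin{equation}
(\gamma_1+g_c)A_c-(\gamma_1+g_n)A_n=\sqrt2\,(\gamma_1+g_x)A_x .
\label{eq:sumrule}
\end{equation}
It is independent of the production mechanism and of the $f_0(980)$. For equal $g_j$ it reduces to the ordinary isospin triangle $A_c-A_n=\sqrt2A_x$.

Let $\omega_x$ and $\lambda_x$ be defined as $\omega_1$ and $\lambda$, with $n$ replaced by $x$. Then Eq.~(\ref{eq:sumrule}) reads $\psi_c=\psi_n/\omega_1+\sqrt2\,\psi_x/\omega_x$. The argument of Subsect.~\ref{sec:disk} gives $|\omega_x|\ge1/\lambda_x$, and so
\begin{equation}
\sqrt{\mathcal{B}_c}\le\lambda\sqrt{\mathcal{B}_n}+\lambda_x\sqrt{2\mathcal{B}_x}.
\label{eq:tri}
\end{equation}
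For $g_j=-ik_j$ the pointwise form is $|A_c|\le|A_n|+\sqrt2|A_x|$. The mass splitting changes the isospin triangle, but leaves this inequality intact.

Half of the $S$-wave $K^0\bar K^0$ pairs appear as $K_S^0K_S^0$, and half of the $K^+\bar K^0$ pairs as $K_S^0K^+$. Here we neglect $CP$ violation and the doubly Cabibbo-suppressed amplitudes, of relative order $5\%$. For $\lambda r\le1$, Eq.~(\ref{eq:tri}) then becomes
\begin{equation}
\mathcal{B}_{S+}\equiv\frac{\mathcal{B}_x}{2}\ge\frac{(1-\lambda r)^2}{4\lambda_x^2}\,\mathcal{B}_c ,
\label{eq:Splus}
\end{equation}
where $\mathcal{B}_{S+}$ is the $S$-wave branching fraction of $D_s^+\to K_S^0K^+\pi^0$ in $W$.

\section{RESULTS AND DISCUSSIONS}
\label{sec:res}

No fit is made in this section. All numbers follow from published values and the formulas given here. We choose
\begin{equation}
W:\quad 1030~{\rm MeV}<M<1082~{\rm MeV},
\end{equation}
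which lies within the enhancement and above the $\phi$ peak. The {\it BABAR} partial-wave analysis, which assumes only that $S$ and $P$ waves suffice, gives (see Appendix~\ref{app:B})
\begin{equation}
\mathcal{B}_c=(2.48\pm0.10)\times10^{-3}.
\label{eq:Bc}
\end{equation}

Firstly, we fix $\delta$, whose upper limit is largest at the lower edge of $W$. There $k_c=146.7$~MeV, $k_x=139.9$~MeV and $k_n=132.7$~MeV, with the masses of Ref.~\cite{PDG}. The Gamow factor is $1.04$, so $\kappa_c<154$~MeV. The loop function of Ref.~\cite{Wang} with physical kaon masses gives $\Delta=4.7$~MeV, and the Coulomb contribution to $\Delta$ has a similar size (see Appendix~\ref{app:A}). We allow differences of up to $19$~MeV between the ${\rm Re}\,g_j$, and obtain
\begin{equation}
\delta\le0.10,\qquad \lambda,\lambda_x\le1.105 .
\label{eq:num}
\end{equation}

Next, we test the isoscalar hypothesis. BESIII measured $\mathcal{B}_{SS}\equiv\mathcal{B}(D_s^+\to K_S^0K_S^0\pi^+)=(0.68\pm0.04)\%$, with about $400$ signal events in the amplitude analysis~\cite{BES2}. Let $\xi$ be the fraction of these decays that lie in $W$. Higher waves can only add to the rate, so
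\begin{equation}
r^2\le\frac{2\xi\,\mathcal{B}_{SS}}{\mathcal{B}_c}=5.48\,\xi .
\end{equation}
For a source of definite isospin, Eq.~(\ref{eq:pure}) requires $r^2\ge\lambda^{-2}$, or
\begin{equation}
\xi\ge(15\pm1)\% .
\label{eq:15}
\end{equation}
With a uniform efficiency this means about $60$ events in $W$ alone. BESIII reports almost no signal in the whole region below $1.1$~GeV, and describes this as a suppression relative to an expected share of about $10\%$~\cite{BES2}. A purely isoscalar mechanism is thus incompatible with the data. Changing the color factor or the interaction kernel, or adding coupled channels, cannot repair it.

\begin{table}[t]
\caption{\label{tab:bounds}The bounds of Eqs.~(\ref{eq:main1})--(\ref{eq:phase}) and (\ref{eq:Splus}) in the window $W$, for several ceilings on $\xi$. $N$ is the corresponding number of BESIII $K_S^0K_S^0\pi^+$ events. Central values of $\mathcal{B}_c$ and $\mathcal{B}_{SS}$ are used, and the bounds are rounded outward.}
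\begin{tabular}{cccccc}
\hline\hline
$\xi\le$ & $N$ & $F_0,\,F_1$ & $F_{\rm int}\ge$ & $|\varphi|\le$ & $10^4\,\mathcal{B}_{S+}\ge$\\
\hline
$0$ & $0$ & $0.20$--$0.31$ & $0.49$ & $12^\circ$ & $5.0$\\
$1\%$ & $4$ & $0.11$--$0.47$ & $0.43$ & $40^\circ$ & $2.7$\\
$2.5\%$ & $10$ & $0.07$--$0.57$ & $0.37$ & $54^\circ$ & $1.7$\\
$5\%$ & $20$ & $0.03$--$0.71$ & $0.26$ & $69^\circ$ & $0.9$\\
\hline\hline
\end{tabular}
\end{table}

To bound the fractions we need a ceiling on $\xi$. Ref.~\cite{BES2} does not tabulate the yield in $W$, so Table~\ref{tab:bounds} lists several values. The BESIII fit describes the $K_S^0K_S^0$ spectrum with $\chi^2/{\rm d.o.f.}=15.9/19$, and an additional $S(980)$ term has a significance below $0.1\sigma$. In Appendix~\ref{app:B} we estimate that this fit corresponds to $\xi\lesssim0.8\%$, or about three events. To leave room for statistical fluctuations we adopt $\xi\le2.5\%$. This ceiling is an assumed input, and we attach no confidence level to it. It gives
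\begin{equation}
F_0\le0.57,\qquad F_1\ge0.07,\qquad F_{\rm int}\ge0.37 .
\label{eq:result}
\end{equation}
Removing the isovector source would therefore remove at least $43\%$ of the $K^+K^-$ $S$-wave rate in $W$. For $\xi\le1\%$ it would remove more than half.

The mode $K_S^0K^+\pi^0$ has not been used so far and provides a check. Equation~(\ref{eq:Bc}) is $24\%$ of Eq.~(\ref{eq:S980}). If the $a_0(980)^+$ dominates the $K_S^0K^+$ $S$ wave in $W$ and has a similar share there, Eq.~(\ref{eq:a0plus}) gives the estimate
\begin{equation}
\mathcal{B}_{S+}\approx(2.6\pm0.9)\times10^{-4}.
\end{equation}
This is the size required by Table~\ref{tab:bounds} for $\xi$ between $1\%$ and $2.5\%$. Conversely, inserting it in Eq.~(\ref{eq:tri}) gives $r\gtrsim0.25\pm0.11$. The three modes are thus consistent, with the triangle inequality close to saturation.

The smallness of Eq.~(\ref{eq:a0plus}) is therefore no reason to neglect the $a_0(980)$. A tenth of the rate is a third of the amplitude. In the isospin limit with aligned phases, it corresponds to $F_1\approx0.11$, $F_0\approx0.45$ and $F_{\rm int}\approx0.44$.

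Finally, we comment on the lineshape. Ref.~\cite{Wang} criticized the empirical $S(980)$ formula of Refs.~\cite{BES1,BABAR}. Equation~(\ref{eq:15}) shows that a Flatt\'e or chiral unitary amplitude with only an isoscalar source is not an adequate replacement, however well it fits the $K^+K^-$ spectrum. A simultaneous fit of the three modes can use Eq.~(\ref{eq:Ix}) and the solution of Eqs.~(\ref{eq:I0}) and (\ref{eq:I1}),
\begin{align}
A_c&=\frac2D\left[(\gamma_1+g_n)P_0+(\gamma_0+g_n)P_1\right],\\
A_n&=\frac2D\left[(\gamma_1+g_c)P_0-(\gamma_0+g_c)P_1\right],
\end{align}
with $D=(\gamma_0+g_c)(\gamma_1+g_n)+(\gamma_0+g_n)(\gamma_1+g_c)$.

\section{Conclusions}
\label{sec:conc}

We have studied the $K\bar K$ threshold region of the decays $D_s^+\to K\bar K\pi$ using unitarity and isospin, with the kaon mass difference kept to all orders. Our findings are as follows.

1) For a source of definite isospin, the neutral-to-charged ratio obeys the optimal bounds of Eq.~(\ref{eq:pure}), whatever the nature of the $a_0(980)$ and $f_0(980)$. Their mixing cannot explain the missing $K_S^0K_S^0$ signal, and the purely isoscalar mechanism of Refs.~\cite{Dias,Wang} is excluded.

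2) For a general source, two measured rates bound both isospin fractions, their interference and their relative phase, through Eqs.~(\ref{eq:main1})--(\ref{eq:phase}). This makes the interference proposed by BESIII~\cite{BES2} quantitative. The numbers in Eq.~(\ref{eq:result}) are conditional on $\xi\le2.5\%$, and an efficiency-corrected yield in $W$ would turn them into confidence limits.

3) The three charge modes satisfy the sum rule of Eq.~(\ref{eq:sumrule}) and the inequality of Eq.~(\ref{eq:tri}). The $a_0(980)^+$ yield that they require agrees with our estimate from the measured branching fraction.

4) The bounds of Subsect.~\ref{sec:bounds} do not refer to the decaying particle. They can also be applied to $\Lambda_c^+\to pK^+K^-$ and $pK_S^0K_S^0$, where the same problem of separating the two resonances arises~\cite{Zhou}.

\appendix

\section{Reduction of the coupled-channel equations}
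\label{app:A}

Let $h$ be the vector of primary production amplitudes, $V$ a real symmetric kernel that conserves isospin, and $G$ the diagonal matrix of loop functions, with ${\rm Im}\,G_i\le0$. With $T=(1-VG)^{-1}V$, the decay amplitudes $A=h+TGh$ satisfy
\begin{equation}
A=h+VGA .
\end{equation}
We split the channels into the kaon pairs ($K$) and all the others ($o$), such as $\pi\pi$, $\pi\eta$ and $\eta\eta$. Solving for $A_o$ and substituting gives
\begin{align}
A_K&=\tilde h+UG_KA_K,\label{eq:red}\\
U&=V_{KK}+V_{Ko}XV_{oK},\\
\tilde h&=h_K+V_{Ko}Xh_o,
\end{align}
with $X=(G_o^{-1}-V_{oo})^{-1}$.

No kaon loop appears in $U$ or $\tilde h$, so both respect isospin. In the basis $(c,n)$, $U$ has the eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $U_0$ and $U_1$. The same $U_1$ acts in the channel $x$. The components of $\tilde h$ are $\tilde h_0\pm\tilde h_1$ and $\sqrt2\,\tilde h_1$, as in Eq.~(\ref{eq:sources}). Multiplying Eq.~(\ref{eq:red}) by $\gamma=-8\pi MU^{-1}$, we obtain
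\begin{equation}
(\gamma+g)A_K=\gamma\tilde h .
\label{eq:matrix}
\end{equation}
The sum and difference of the rows $c$ and $n$, and the row $x$, are Eqs.~(\ref{eq:I0})--(\ref{eq:Ix}) with $P_I=\gamma_I\tilde h_I$.

Each $U_I$ is a real number plus $v^TXv$, where $v$ is a real vector. With $y=Xv$ we have $v^TXv=y^\dagger(G_o^{-1}-V_{oo})^\dagger y$, and so
\begin{equation}
{\rm Im}\,U_I=\sum_{i\in o}\frac{|y_i|^2}{|G_i|^2}\,{\rm Im}\,G_i\le0 .
\end{equation}
This proves Eq.~(\ref{eq:unit}). The amplitude of Ref.~\cite{Wang} is the special case $\tilde h_1=0$.

The result is not tied to this form of the scattering equation. Let $\hat f$ be the $K\bar K$ block of any scattering amplitude, with $S=1+2i\sqrt k\hat f\sqrt k$. Unitarity requires the matrix inequality $(\hat f-\hat f^\dagger)/2i\ge\hat f^\dagger k\hat f$. Multiplying by $(\hat f^\dagger)^{-1}$ on the left and $\hat f^{-1}$ on the right shows that $\gamma=\hat f^{-1}-g$ has ${\rm Im}\,\gamma\le0$. Equation~(\ref{eq:matrix}) is then the standard production-vector representation $A=\hat fP$, in which $P$ has no $K\bar K$ threshold branch points~\cite{Aitchison}. Crossed-channel terms, such as the $K^*$ tails, are part of $P$. A real isospin-breaking term in the symmetric $2\times2$ matrix $\gamma$ is a difference of its diagonal entries, and only shifts $\Delta$.

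For a three-momentum cutoff $\Lambda>k_j$ and $j=c,n$, the loop function is
\begin{equation}
g_j=\frac M\pi\int_0^\Lambda\frac{q^2\,dq}{\sqrt{q^2+m_j^2}\,(k_j^2-q^2+i0)} .
\end{equation}
With $\beta_j=2k_j/M$, its real part is
\begin{align}
{\rm Re}\,g_j=\frac M\pi\Big[&\beta_j\,{\rm artanh}\Big(\beta_j\sqrt{1+m_j^2/\Lambda^2}\Big)\nonumber\\
&-{\rm arsinh}(\Lambda/m_j)\Big].
\end{align}
For $\Lambda=600$~MeV and $M=1030$~MeV, this gives $\Delta=328~{\rm MeV}\times(0.0205-0.0061)=4.7$~MeV.

For a short-range strong interaction, the Coulomb force has three effects~\cite{KR}. It multiplies the $K^+K^-$ rate by $C_\eta^2=2\pi\eta/(1-e^{-2\pi\eta})$, with $\eta=\alpha m_K/2k_c$. It changes ${\rm Im}\,g_c$ to $-C_\eta^2k_c$. It also shifts ${\rm Re}\,g_c$ by a term of order $\alpha m_K\ln(\Lambda/k_c)\approx5$~MeV. The first two effects are contained in $\kappa_c$, and the third in $\Delta$.

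\section{The branching fractions in the window $W$}
\label{app:B}

Table~III of Ref.~\cite{BABAR} lists $|S|^2$ and $|P|^2$ in bins of $4$~MeV. Ref.~\cite{Wang} reads them as mass distributions. However, {\it BABAR} corrects them for phase space (see its Fig.~4), so we weight each bin with $k_cp_\pi$.

For the five bins centered at $1012,\dots,1028$~MeV, the weights are $79.4$, $85.5$, $91.0$, $96.3$ and $101.2$, in units of $10^{-3}$~GeV$^2$. With the weights in GeV$^2$,
\begin{equation}
\Sigma_\phi=\sum k_cp_\pi(|S|^2+|P|^2)=6.46\times10^4 .
\end{equation}
Up to a shift of $0.5$~MeV, these bins cover the range $1019.456\pm10$~MeV, which contains $(35.1\pm0.2)\%$ of all $K^+K^-\pi^+$ decays~\cite{BABAR}. Their $S$-wave share is $5.7\%$, in agreement with the published $(5.6\pm0.9)\%$.

For the thirteen bins centered at $1032,\dots,1080$~MeV, the weights are $105.8$, $110.2$, $114.4$, $118.5$, $122.3$, $126.0$, $129.6$, $133.0$, $136.3$, $139.5$, $142.6$, $145.6$ and $148.5$. They give
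\begin{equation}
\Sigma_W=\sum k_cp_\pi|S|^2=(8.33\pm0.22)\times10^3 ,
\end{equation}
where the error is statistical. Then $\mathcal{B}_c=5.47\%\times0.351\times\Sigma_W/\Sigma_\phi$, which is Eq.~(\ref{eq:Bc}).

The rest of this appendix is an estimate, used only to choose a row of Table~\ref{tab:bounds}. The BESIII fit of $K_S^0K_S^0\pi^+$ has two terms, $S(1710)\pi^+$ and $K^*(892)^+K_S^0$, with branching fractions $3.1\times10^{-3}$ and $3.0\times10^{-3}$~\cite{BES2}. We evaluate their tails at the center of $W$ and normalize them in the narrow-width approximation. In GeV units, $s=M^2=1.115$, and the window has the width $\Delta s=0.110$.

For the $S(1710)$, with $m_R=1.723$ and $\Gamma_R=0.140$, the share in $W$ is
\begin{equation}
\frac{m_R\Gamma_R\,\Delta s}{\pi(m_R^2-s)^2}\,
\frac{(p_\pi k_n/M)_{s}}{(p_\pi k_n/M)_{m_R^2}}\approx4\times10^{-3}.
\end{equation}

For the $K^*(892)$, let $t$ and $u$ be the two squared $K_S^0\pi^+$ masses. The amplitude is $b(t,u)+b(u,t)$, with
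\begin{equation}
b(t,u)\simeq\frac{s-u-(m_{D_s}^2-m_K^2)(m_K^2-m_\pi^2)/t}{m_{K^*}^2-t}\,B(t).
\end{equation}
Here $B$ is the product of the Blatt--Weisskopf factors of Ref.~\cite{BES2}, normalized to one at the pole. The modulus of the sum is $2.8$, $3.2$ and $4.8$ for $|\cos\theta|=0$, $0.5$ and $1$, where $\theta$ is the $K_S^0K_S^0$ helicity angle. Its mean square is about $12$, and the Dalitz-plot area of $W$ is $0.10$. The two $K^*$ bands integrate to $2\pi L^3/(3m_{K^*}\Gamma_{K^*})\approx240$, where $L=1.74$ is the length of a band. The share in $W$ is thus about $5\times10^{-3}$.

The two tails correspond to branching fractions of $1.2\times10^{-5}$ and $1.5\times10^{-5}$. Even with fully constructive interference they give only $5.4\times10^{-5}$, or $\xi\approx0.8\%$.

\begin{thebibliography}{99}

\bibitem{BES1} M.~Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 104}, 012016 (2021).

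\bibitem{BABAR} P.~del Amo Sanchez {\it et al.} ({\it BABAR} Collaboration), Phys. Rev. D {\bf 83}, 052001 (2011), arXiv:1011.4190.

\bibitem{Dias} J.~M.~Dias, F.~S.~Navarra, M.~Nielsen and E.~Oset, arXiv:1601.04635.

\bibitem{Wang} J.~Y.~Wang, M.~Y.~Duan, G.~Y.~Wang, D.~M.~Li, L.~J.~Liu and E.~Wang, arXiv:2105.04907.

\bibitem{Xiao} Z.~Y.~Wang {\it et al.}, arXiv:2109.00153.

\bibitem{AS} N.~N.~Achasov and G.~N.~Shestakov, arXiv:1905.11729.

\bibitem{BES2} M.~Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. D {\bf 105}, L051103 (2022). We use the values in arXiv:2110.07650v1.

\bibitem{BES3} M.~Ablikim {\it et al.} (BESIII Collaboration), arXiv:2204.09614.

\bibitem{Dai} L.~R.~Dai, E.~Oset and L.~S.~Geng, Eur. Phys. J. C {\bf 82}, 225 (2022).

\bibitem{Zhu} X.~Zhu {\it et al.}, arXiv:2204.09384; arXiv:2210.12992.

\bibitem{Peng} Z.~Y.~Wang {\it et al.}, arXiv:2306.06395; Y.~W.~Peng {\it et al.}, arXiv:2402.02539.

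\bibitem{ADS} N.~N.~Achasov, S.~A.~Devyanin and G.~N.~Shestakov, Phys. Lett. B {\bf 88}, 367 (1979).

\bibitem{Dub} S.~Dubynskiy {\it et al.}, arXiv:0704.0293; M.~B.~Voloshin, arXiv:1204.1945.

\bibitem{LV} X.~Li and M.~B.~Voloshin, arXiv:1310.2889.

\bibitem{BL} E.~Braaten and M.~Lu, Phys. Rev. D {\bf 77}, 014029 (2008).

\bibitem{Molina} R.~Molina, J.~J.~Xie, W.~H.~Liang, L.~S.~Geng and E.~Oset, Phys. Lett. B {\bf 803}, 135279 (2020).

\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).

\bibitem{Zhou} L.~N.~Zhou, L.~L.~Wei, L.~J.~Liu and E.~Wang, arXiv:2611.09243.

\bibitem{Aitchison} I.~J.~R.~Aitchison, Nucl. Phys. A {\bf 189}, 417 (1972).

\bibitem{KR} X.~Kong and F.~Ravndal, Nucl. Phys. A {\bf 665}, 137 (2000). That work treats the repulsive case; the attractive case follows from $\alpha\to-\alpha$.

\end{thebibliography}

\end{document}
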